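\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\linVI}{\textsc{LinVI}}
\newcommand{\pureCircuit}{\textsc{PureCircuit}}

\title{A Short Proof that Team Zero-Sum Games Are PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a team zero-sum game, two groups of independently randomizing players push a single objective in opposite directions. Anagnostides, Panageas, Sandholm, and Yan, and independently Bernasconi, Castiglioni, Celli, and Hollender, recently proved that finding a Nash equilibrium of such a game is $\PPAD$-complete. Their result holds for polymatrix games with two players per team and inverse-polynomial precision.

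We give a short proof of this theorem with all three restrictions in place. The only hardness result we use is the standard one for two-action polymatrix games. The main ingredient is a min-max gadget that is periodic in a parameter, although at stationary points its derivative in that parameter has a prescribed sign. It replaces the simulation of a Boolean circuit by one quadratic inequality. A second observation, that each team can use its second player to linearize the objective, removes the need for copy gadgets.
\end{abstract}

\section{Introduction}

Equilibria of two-player zero-sum games can be found by linear programming, whereas those of general-sum games are $\PPAD$-complete to compute~\cite{DGP09,CDT09}. \emph{Team zero-sum games} lie between the two. There is still one objective, which one side minimizes and the other maximizes, but each side consists of several players who cannot correlate their actions.

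The single objective is what makes hardness difficult to prove. Reductions for general-sum games are built from gates in which the output player reacts to the input player, while the input player is indifferent to the output. With one objective, any term through which one player influences another also acts in the reverse direction. Bernasconi and Castiglioni~\cite{BC26} were the first to overcome this feedback, in the setting of smooth min-max optimization. Building on their construction, Anagnostides, Panageas, Sandholm, and Yan~\cite{APSY26} proved that team zero-sum games are $\PPAD$-complete. Bernasconi, Castiglioni, Celli, and Hollender~\cite{BCCH26b} obtained the same theorem concurrently.

This paper handles the feedback in a more direct way. A rapidly oscillating objective amplifies the intended influence and leaves the reverse influence bounded.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{APSY26}, in its strongest form.

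\begin{theorem}\label{thm:main}
Fix any constant $\kappa>0$. Given a $2$ vs.\ $2$ polymatrix team zero-sum game with $N$ actions per player and payoffs in $[-1,1]$, it is $\PPAD$-complete to find an $N^{-\kappa}$-approximate Nash equilibrium.
\end{theorem}

The normal form of such a game has $N^4$ entries, so Theorem~\ref{thm:main} covers both the normal-form and the polymatrix statements in~\cite{APSY26}. In our hard instances the four players interact along a cycle, whose edges alternate between coordination and zero-sum games. They are therefore group-wise zero-sum games with two groups, in the sense of Cai and Daskalakis~\cite{CD11}.

The proof takes no lemma from~\cite{APSY26,BC26,BCCH26b} and assumes no hardness result for min-max optimization. Table~\ref{tab:compare} lists what it removes.

\begin{table}[t]
\centering\small
\caption{Ingredients of the two reductions. Here $n$ is the dimension of the linear variational inequality (\linVI) being embedded.}
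\label{tab:compare}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Anagnostides et al.~\cite{APSY26}} & \textbf{This paper}\\
\midrule
Source problems & \pureCircuit{} and \linVI & \linVI\\
Gate gadgets & NOR and PURIFY & none\\
Copies of the \linVI{} instance & $n^{16}$ per circuit node & two per coordinate\\
Treatment of feedback & guessed by the copies & bounded term by term\\
Copy gadgets & two & none\\
Passage to four players & tangents and lawyer trick & tangents and lawyer trick\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Implications for min-max optimization} The consequence for quadratic objectives drawn in~\cite{APSY26} follows as well.

\begin{corollary}\label{cor:minmax}
For quadratic multilinear min-max objectives over products of simplices, finding an $\epsilon$-first-order stationary point is $\PPAD$-complete, already for $\epsilon$ inverse polynomial in the dimension.
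\end{corollary}

\subsection{Technical approach}

We start from a variational inequality on $[0,1]^n$ with an affine operator $F$. Whether a point $t$ solves it exactly depends on $F$ only through the signs of the numbers $F_i(t)$. It is thus enough to build an objective whose partial derivatives have those signs.

\paragraph{A periodic gadget} Imagine a bounded function $h\colon\R\to\R$ with $h'\ge1$ everywhere. The $i$th partial derivative of $\sum_j F_j(t)\,h(Mt_j)$ would be $MF_i(t)\,h'(Mt_i)$ plus a feedback term bounded independently of $M$. For large $M$ it would have the sign of $F_i(t)$, unless $F_i(t)$ is negligible.

No such function exists, but a small min-max problem can imitate one. Our gadget has a minimizing variable $x$, a maximizing variable $y$, and a phase $\theta$. It is periodic in $\theta$, hence bounded. Yet whenever $(x,y)$ is stationary, its derivative in $\theta$ points in the prescribed direction. On half of each period this derivative is bounded away from zero, \emph{unless $x$ already solves the variational inequality}. Two gadgets in opposite phases therefore do the job of $h$ (Section~\ref{sec:periodic}).

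The gadget is assembled from $\langle F(x),x-y\rangle$ and $\|x-y\|^2$. These two quantities come from Bernasconi and Castiglioni~\cite{BC26}. So do the ideas of weighting $\|x-y\|^2$ with both signs, and of letting a gadget fail only by revealing a solution to a hard instance. Their reduction keeps many copies, with a fixed weight for each, so that some copies nearly cancel the feedback. Here the weight varies with the phase, and no cancellation is needed.

\paragraph{Linearizing with two more players} The resulting objective is a sum of smooth functions of four affine forms each. We write each summand as a difference of two convex functions. A second maximizer chooses a tangent plane of the first, and a second minimizer chooses a tangent plane of the second (Section~\ref{sec:tangent}). Selecting tangents from a grid is the technique that~\cite{APSY26} applies to univariate cubics. By applying it to the entire objective, we leave no product of two original variables, so no variable has to be duplicated.

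\paragraph{Merging simplices} At this point there are four players, each holding a product of simplices. The lawyer trick of Daskalakis, Goldberg, and Papadimitriou~\cite{DGP09} gives each of them a single simplex. We include its proof in Section~\ref{sec:lawyer}.

\subsection{Further related work}

Games between a team and one adversary were introduced by von Stengel and Koller~\cite{SK97}, and their Nash equilibria are $\CLS$-complete to compute~\cite{AKPVM23,APSY25}. Hollender, Maystre, and Nagarajan~\cite{HMN25} proved $\CLS$-hardness for two-team polymatrix games. The proof of Theorem~\ref{thm:main} in~\cite{BCCH26b} passes through quadratic min-max optimization, a copy gadget, and a many-player game with binary actions. It also gives hardness for sparse binary-action instances, a refinement that we do not pursue.

For min-max optimization, $\PPAD$-hardness was first shown under coupled constraints~\cite{DSZ21}; see also~\cite{BCCF24,APSY25}. The construction of~\cite{BC26} for product constraints was extended to an exponential query lower bound in~\cite{BCCH26a}, again with an outer circuit and many inner copies. Hardness is now also known with one variable per side~\cite{KPSZ26,TCGD26}. Those results concern a different regime, since in fixed dimension a grid search achieves inverse-polynomial precision relative to the smoothness.

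\section{Preliminaries}

\paragraph{Team zero-sum games} Each player has a finite action set and is either a \emph{minimizer} or a \emph{maximizer}. There is one objective $U$ on action profiles, extended to mixed strategies by taking expectations. Maximizers have utility $U$ and minimizers have utility $-U$. The game is \emph{$2$ vs.\ $2$} if there are two players of each kind. It is \emph{polymatrix} if $U$ is a sum of bilinear forms, each in the strategies of two distinct players.

\begin{definition}
A strategy profile is an \emph{$\epsilon$-approximate Nash equilibrium} if no player can raise its utility by more than $\epsilon$ through a change of its own strategy.
\end{definition}

\paragraph{Min-max optimization} Let $f(x,y)$ be continuously differentiable, where the minimizing variable $x$ and the maximizing variable $y$ range over compact convex sets.

\begin{definition}
A feasible point $(x,y)$ is an \emph{$\epsilon$-first-order stationary point}, or \emph{$\epsilon$-stationary} for short, if all feasible $x'$ and $y'$ satisfy
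\[
\langle x-x',\nabla_x f(x,y)\rangle\le\epsilon
\qquad\text{and}\qquad
\langle y'-y,\nabla_y f(x,y)\rangle\le\epsilon .
\]
\end{definition}

Finding an approximate Nash equilibrium of a normal-form or polymatrix game is in $\PPAD$~\cite{DGP09,DFP06}. So is finding an approximate stationary point of a quadratic objective over polytopes~\cite{DSZ21}. Only hardness needs to be proved.

\paragraph{Linear variational inequalities} An instance of \linVI{} is a rational affine map $F(z)=Dz+c$ that sends $[0,1]^n$ into $[-1,1]^n$, where $D$ has spectral norm at most $1$. A point $z\in[0,1]^n$ is a \emph{$\rho$-solution} if
\[
F_i(z)\,(z_i-a)\le\rho\qquad\text{for all } i\in[n] \text{ and } a\in[0,1].
\]

\begin{theorem}[Rubinstein~\cite{Rub18}]\label{thm:linvi}
There is a rational constant $\rho\in(0,1]$ for which finding a $\rho$-solution of \linVI{} is $\PPAD$-hard.
\end{theorem}

This is a restatement, also used in~\cite{BCCF24,BC26,APSY26}, of \cite[Theorem~1]{Rub18}: for some constant $\epsilon_0>0$, finding an $\epsilon_0$-approximate Nash equilibrium is $\PPAD$-hard in general-sum polymatrix games of degree three with two actions per player and payoffs in $[0,1]$. To translate, let $z_i$ be the probability of player $i$'s second action, and let $6F_i(z)$ be the payoff of its first action minus that of its second. Moving from $z_i$ to $a$ gains $6F_i(z)(z_i-a)$. Moreover $|F_i|\le1$, and each row and column of $D$ has absolute sum at most $1$, which bounds the spectral norm.

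\paragraph{Notation} We write $\|\cdot\|$ for the Euclidean norm, $\Delta_m$ for the probability simplex in $\R^m$, and $\mathbf 1$ for the all-ones vector. From now on, $F$ is a fixed \linVI{} instance and $\rho$ is the constant of Theorem~\ref{thm:linvi}.

\section{Min-max optimization with a periodic objective}\label{sec:periodic}

This section constructs an objective whose stationary points contain a $\rho$-solution. Its two parameters are
\[
\epsilon=\frac{\rho^{13}}{10^6\,n}
\qquad\text{and}\qquad
M=\left\lceil\frac{500\,n^2}{\rho^7}\right\rceil .
\]

\subsection{Implementing the gadget}

For a phase $\theta\in\R$, let $r=r(\theta)\in[-1,1)$ be the number for which $\theta-r$ is an even integer. Set
\[
w=1-r^2,\qquad \alpha(\theta)=w^2,\qquad \beta(\theta)=2rw^2 .
\]
As polynomials in $r$, both $\alpha$ and $\beta$ have double roots at $\pm1$. They are therefore continuously differentiable functions of $\theta$, with period $2$.

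For a minimizing variable $x\in[0,1]^n$ and a maximizing variable $y\in[0,1]^n$, write
\[
d=x-y,\qquad H=\langle F(x),d\rangle,\qquad V=\|d\|^2 ,
\]
and note that $|H|\le n$ and $V\le n$. The gadget with signal $\sigma\in[-1,1]$ and phase $\theta$ is
\[
G(\sigma,\theta,x,y)=\sigma^2\alpha(\theta)\,H+\sigma\beta(\theta)\,V .
\]
Since $\alpha'=-4rw$ and $\beta'=(2-10r^2)w$, we have $\partial_\theta G=\sigma P$, where
\begin{equation}\label{eq:drift}
P=w\left((2-10r^2)V-4r\sigma H\right).
\end{equation}
We call $P$ the \emph{drift} of the gadget.

The full objective has one more minimizing variable $t\in[0,1]^n$. It attaches two gadgets to each coordinate of $t$, each with its own pair $x_{i,e},y_{i,e}\in[0,1]^n$:
\begin{equation}\label{eq:f}
f=\sum_{i\in[n]}\ \sum_{e\in\{0,1\}}G\bigl(F_i(t),\,Mt_i-e,\,x_{i,e},\,y_{i,e}\bigr).
\end{equation}

\subsection{Gadget consistency}

The next lemma says that the drift at a stationary point is essentially nonnegative, and that it is positive on half of the period unless $x$ is a solution.

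\begin{lemma}\label{lem:drift}
Let $\rho\le|\sigma|\le1$ and $\theta\in\R$, and let $(x,y)$ be $\epsilon$-stationary for $G(\sigma,\theta,\cdot,\cdot)$. Then:
\begin{enumerate}
\item[(a)] $P\ge-\rho^6/100$.
\item[(b)] If $|r|\le1/2$ and $x$ is not a $\rho$-solution, then $P\ge3\rho^6/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradients of the gadget are
\[
\nabla_yG=-\sigma w^2\bigl(\sigma F(x)+4rd\bigr),
\qquad
\nabla_xG=-\nabla_yG+\sigma^2w^2D^\top d .
\]
Put $E=\sigma H+4rV$. The deviations of $y$ to $x$ and of $x$ to $y$ give, respectively,
\[
-\sigma w^2E\le\epsilon
\qquad\text{and}\qquad
\sigma w^2E+\sigma^2w^2\langle Dd,d\rangle\le\epsilon .
\]
As $|\langle Dd,d\rangle|\le V$ and $\rho\le|\sigma|\le1$, it follows that $w^2|E|\le w^2V+\epsilon/\rho$. Substituting $\sigma H=E-4rV$ in~\eqref{eq:drift} yields $P=w\left((2+6r^2)V-4rE\right)$. Hence
\begin{equation}\label{eq:key}
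wP\ \ge\ \bigl(2+6r^2-4|r|\bigr)w^2V-\frac{4\epsilon}{\rho}\ \ge\ w^2V-\frac{4\epsilon}{\rho},
\end{equation}
because $2+6r^2-4|r|=1+(1-2|r|)^2+2r^2$.

(a) By~\eqref{eq:drift}, $|P|\le12nw$. If $P<0$, then~\eqref{eq:key} gives $w|P|\le4\epsilon/\rho$, and so
\[
P^2\le12nw|P|\le48n\epsilon/\rho\le(\rho^6/100)^2 .
\]

(b) Now $w^2\ge1/2$. Choose $j\in[n]$ and $a\in[0,1]$ with $F_j(x)(x_j-a)>\rho$. Then $F_j(x)(y_j-a)>\rho-|d_j|$, and the deviation of $y_j$ to $a$ gives
\[
2\epsilon\ \ge\ \frac{\epsilon}{w^2}\ \ge\ \bigl(\sigma^2F_j(x)+4r\sigma d_j\bigr)(y_j-a)\ \ge\ \rho^3-3|d_j| .
\]
Since $2\epsilon\le\rho^3/4$, we get $|d_j|\ge\rho^3/4$, so $V\ge\rho^6/16$. By~\eqref{eq:key}, $wP\ge\rho^6/32-4\epsilon/\rho\ge3\rho^6/100$. The claim follows from $0<w\le1$.
\end{proof}

\begin{theorem}\label{thm:periodic}
At every $\epsilon$-stationary point of $f$, at least one of the $2n+1$ vectors $t$ and $x_{i,e}$ is a $\rho$-solution.
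\end{theorem}

\begin{proof}
Suppose that none is. Choose $i\in[n]$ and $a\in[0,1]$ such that $\sigma=F_i(t)$ satisfies $\sigma(t_i-a)>\rho$. In particular, $|\sigma|>\rho$.

Let $P_0$ and $P_1$ be the drifts of the two gadgets attached to $t_i$. Each pair $(x_{i,e},y_{i,e})$ occurs only in its own gadget, so Lemma~\ref{lem:drift} applies to both. One of the phases $Mt_i$ and $Mt_i-1$ lies within $1/2$ of an even integer. Part~(b) for that gadget and part~(a) for the other give $P_0+P_1\ge\rho^6/50$.

By the chain rule,
\[
\frac{\partial f}{\partial t_i}=M\sigma(P_0+P_1)+\sum_{j,e}D_{ji}\;\partial_\sigma G\bigl(F_j(t),Mt_j-e,x_{j,e},y_{j,e}\bigr).
\]
We have $|D_{ji}|\le1$, and $|\partial_\sigma G|\le2|H|+2V\le4n$ at every point. The sum has $2n$ terms, so its absolute value is at most $8n^2$. Therefore
\[
(t_i-a)\,\frac{\partial f}{\partial t_i}\ \ge\ \frac{M\rho^7}{50}-8n^2\ \ge\ 2n^2\ >\ \epsilon ,
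\]
and the deviation of $t_i$ to $a$ contradicts stationarity.
\end{proof}

\section{Reducing to bilinear interactions}\label{sec:tangent}

We next replace $f$ by a game of the following kind.

\begin{definition}
A \emph{block game} has minimizers $X,X'$ and maximizers $Y,Y'$. Each chooses a point of $(\Delta_m)^b$, whose $b$ components we call \emph{blocks}. The objective is a sum of bilinear forms, each in the strategies of two distinct players. Approximate Nash equilibria are defined as before, and we use the same letter for a player and its strategy.
\end{definition}

Let $v$ collect all variables of $f$. Expanding $H$ and $V$ by coordinates turns~\eqref{eq:f} into a sum of $2n^2$ terms, indexed by $k=(i,e,j)$:
\[
f(v)=\sum_k\phi(\ell_k(v)),
\]
where
\begin{align*}
\ell_k(v)&=\bigl(F_i(t),\ t_i-e/M,\ F_j(x_{i,e}),\ (x_{i,e}-y_{i,e})_j\bigr),\\
\phi(z_1,z_2,z_3,z_4)&=z_1^2\,\alpha(Mz_2)\,z_3z_4+z_1\,\beta(Mz_2)\,z_4^2 .
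\end{align*}
Each $\ell_k$ is affine with values in $[-1,1]^4$. On this cube $\phi$ is continuously differentiable and piecewise polynomial, and on each piece its second partial derivatives are at most $24M^2$ in absolute value. Thus $\nabla\phi$ is $L$-Lipschitz for $L=100M^2$. In particular, the tangent plane $T_p(z)=\phi(p)+\langle\nabla\phi(p),z-p\rangle$ satisfies
\begin{equation}\label{eq:taylor}
|T_p(z)-\phi(z)|\le\tfrac L2\|z-p\|^2\qquad\text{for all } p,z\in[-1,1]^4 .
\end{equation}

Set $b=3n^2$ and $\delta=1/\lceil41bL/\epsilon\rceil$. Let $\Gamma=(\delta\mathbb Z\cap[-1,1])^4$ and $m=|\Gamma|$. Every point of $[-1,1]^4$ is within distance $\delta$ of the grid $\Gamma$.

Player $X$ holds the $n+2n^2$ minimizing coordinates of $v$, and $Y$ holds the $2n^2$ maximizing ones. Each coordinate is the first entry of a block of its own. For every term $k$, players $X'$ and $Y'$ have blocks $X'_k$ and $Y'_k$, which we read as distributions on $\Gamma$. Spare blocks are ignored. With $\ell_k=\ell_k(v)$, the objective is
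\begin{equation}\label{eq:U}
U=\sum_k\Bigl(\Ex_{p\sim Y'_k}\bigl[T_p(\ell_k)-L\|\ell_k-p\|^2\bigr]+\Ex_{q\sim X'_k}\bigl[L\|\ell_k-q\|^2\bigr]\Bigr).
\end{equation}
The squared distances make $p$ and $q$ track $\ell_k$, a standard device (see, e.g., \cite[Section~2.1]{Rub18}, where it is credited to Shmaya).

When the squares in~\eqref{eq:U} are expanded, the terms $\pm L\|\ell_k\|^2$ cancel. Every remaining term is an entry of $X'$ or $Y'$ times an affine function of $(X,Y)$. We make these affine functions linear by writing the constant $1$ as the sum of the first block of $X$. Then $U$ is a sum of bilinear forms on the edges of the cycle $X,X',Y,Y'$, so it defines a block game. Its coefficients are rational, computable in polynomial time, and bounded by a polynomial in $n$.

\begin{lemma}\label{lem:tangent}
At every $\delta^2$-approximate Nash equilibrium of the block game~\eqref{eq:U}, the point $v$ is $\epsilon$-stationary for $f$.
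\end{lemma}

\begin{proof}
Fix $k$, write $\ell=\ell_k(v)$, and let $p\sim Y'_k$ and $q\sim X'_k$. Either of $X'$ and $Y'$ may move its $k$th block to the grid point nearest to $\ell$, and gains at most $\delta^2\le L\delta^2$ by doing so. For $X'$ this means that $\Ex\|\ell-q\|^2\le2\delta^2$. For $Y'$, by~\eqref{eq:taylor}, the block currently earns at most $\phi(\ell)-\frac L2\Ex\|\ell-p\|^2$, and after the move it earns at least $\phi(\ell)-\frac{3L}2\delta^2$. Hence $\Ex\|\ell-p\|^2\le5\delta^2$.

With $X'$ and $Y'$ fixed, the $k$th summand of~\eqref{eq:U} is an affine function of $\ell_k$ with slope $g_k=\Ex[\nabla\phi(p)+2L(p-q)]$. By the triangle inequality and Jensen's inequality,
\[
\|g_k-\nabla\phi(\ell)\|\le3L\,\Ex\|\ell-p\|+2L\,\Ex\|\ell-q\|\le(3\sqrt5+2\sqrt2)L\delta\le10L\delta .
\]

Now let $X$ or $Y$ deviate, changing $v$ to $v'$. The change in $U$ is $\sum_k\langle g_k,\ell_k(v')-\ell_k(v)\rangle$, whereas
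\[
\langle\nabla f(v),v'-v\rangle=\sum_k\bigl\langle\nabla\phi(\ell_k(v)),\,\ell_k(v')-\ell_k(v)\bigr\rangle .
\]
There are at most $b$ terms and $[-1,1]^4$ has diameter $4$, so the two quantities differ by at most $40bL\delta$. The deviating player gains at most $\delta^2$. Thus $v$ is stationary with error at most $\delta^2+40bL\delta\le41bL\delta\le\epsilon$.
\end{proof}

\section{Reducing to one simplex per player}\label{sec:lawyer}

The last step is the lawyer trick~\cite{DGP09}. Each player picks a block together with an action in it, and a game of matching pennies against an opponent spreads its probability evenly over the blocks.

Take a block game with objective $U$, whose coefficients are at most $C\ge1$ in absolute value, and a target precision $\eta\in(0,1]$. Give each player the action set $[b]\times[m]$, and identify a mixed strategy with $b$ times its probability vector. A strategy is then a nonnegative vector $Z\in\R^{bm}$ of total mass $b$. Let $\mu_k(Z)$ be the mass of its $k$th block $Z_k$.

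The bilinear formula for $U$ makes sense for all such vectors. Replacing one player's strategy $Z$ by $Z^\dagger$ changes $U$ by at most $\Lambda\|Z-Z^\dagger\|_1$, where $\Lambda=3Cb$. Put $R=2b\Lambda+1$ and $K=64\Lambda R/\eta$, and define
\begin{equation}\label{eq:W}
W=U+K\langle\mu(X),\mu(Y')\rangle+K\langle\mu(X'),\mu(Y)\rangle .
\end{equation}
This is the objective of a $2$ vs.\ $2$ polymatrix team zero-sum game. To decode a strategy $Z$, choose $\bar Z\in(\Delta_m)^b$ with $Z_k=\mu_k(Z)\bar Z_k$ for all $k$.

\begin{lemma}\label{lem:lawyer}
Every $(\eta/2)$-approximate Nash equilibrium of~\eqref{eq:W} decodes to an $\eta$-approximate Nash equilibrium of the block game.
\end{lemma}

\begin{proof}
A deviation changes $U$ by at most $2b\Lambda$. Hence no player can improve its own matching-pennies term by more than $R$. Let $s=\langle\mu(X),\mu(Y')\rangle$. Both the minimizer $X$ and the maximizer $Y'$ may put all their mass on one block, so
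\[
s-\frac RK\ \le\ b\min_k\mu_k(Y')\ \le\ b\ \le\ b\max_k\mu_k(X)\ \le\ s+\frac RK .
\]
It follows that $\mu_k(X)-1$ and $1-\mu_k(Y')$ are at most $2R/(Kb)$ for every $k$. The same holds for the pair $X',Y$. The entries of $\mu(Z)-\mathbf 1$ sum to zero, so its positive and negative parts have equal mass. For each of the four strategies $Z$ we conclude that
\[
\|Z-\bar Z\|_1=\|\mu(Z)-\mathbf 1\|_1\le\frac{4R}K=\frac{\eta}{16\Lambda}.
\]

Consider a deviation from $\bar Z$ to $\bar Z^\dagger$ in the block game, and set $Z^\dagger_k=\mu_k(Z)\bar Z^\dagger_k$. Then $\|Z^\dagger-\bar Z^\dagger\|_1\le\eta/(16\Lambda)$ as well. Moving from $Z$ to $Z^\dagger$ preserves all block masses, so it changes $W$ and $U$ by the same amount, and the player gains at most $\eta/2$ in $U$. Replacing all four strategies by their barred versions changes $U$ by at most $\eta/4$, both before and after the deviation. The gain in the block game is therefore at most $\eta$.
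\end{proof}

The main theorem now follows by composing the three steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a \linVI{} instance, build the block game~\eqref{eq:U}, and from it the game~\eqref{eq:W} with $\eta=\delta^2$. The quantities $1/\epsilon$, $M$, $L$, $b$, $1/\delta$, $m$, $C$, and $K$ are all bounded by polynomials in $n$, and the construction takes polynomial time.

By Lemmas~\ref{lem:lawyer} and~\ref{lem:tangent}, an $(\eta/2)$-approximate Nash equilibrium yields an $\epsilon$-stationary point of $f$. By Theorem~\ref{thm:periodic}, one of $2n+1$ vectors in that point is a $\rho$-solution, and we find it by testing each.

It remains to normalize. Dividing $W$ by a polynomial in $n$ puts all payoffs in $[-1,1]$, after which the required precision is some $\epsilon'\ge1/\mathrm{poly}(n)$. Finally, duplicate actions until their number $N$ satisfies $N^{-\kappa}\le\epsilon'$. This keeps $N$ polynomial, and merging duplicates preserves the precision of an equilibrium. Hardness follows from Theorem~\ref{thm:linvi}.
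\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minmax}]
Regard the objective of a game from Theorem~\ref{thm:main} as a min-max problem in which each side ranges over $\Delta_N\times\Delta_N$. It is a quadratic multilinear polynomial. Since it is affine in each player's strategy, every $\epsilon$-stationary point is an $\epsilon$-approximate Nash equilibrium.
\end{proof}

\section{Conclusions and future research}

The hardness of team zero-sum games rests on inequality~\eqref{eq:key}, which comes from letting each side of the gadget move to the other's position. The remaining two steps apply to any objective that is a sum of smooth functions of boundedly many affine forms. Section~\ref{sec:periodic} itself uses only the bounds on $F$ and on its Jacobian, so Theorem~\ref{thm:periodic} also holds for continuously differentiable nonlinear operators with the same bounds.

Each of the three steps loses a polynomial factor in the normalized precision. The proof therefore says nothing about constant precision, and it leaves open the question from~\cite{APSY26} of whether $2$ vs.\ $2$ team zero-sum games admit a polynomial-time approximation scheme.

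\end{document}
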